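\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\eP}{\mathrm{eP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title[Eventual positivity of Morin Thom polynomials]{Asymptotics and eventual positivity of Thom polynomials of Morin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let us first recall the objects involved; the survey \cite{primer} gives more background. Let $f:N\to K$ be a holomorphic map between manifolds of dimensions $n\le k$, and put $\ell=k-n$. The map has a \emph{Morin singularity} $A_d$ at a point if its local algebra there is $\C[t]/t^{d+1}$. For generic $f$, the class of the closure of the set of such points is a universal polynomial $\Tp_d^\ell$ in the Chern classes $c_i$ of $f^*TK-TN$, called the \emph{Thom polynomial}. Feh\'er and Rim\'anyi \cite{FR1,FR2} showed that for fixed $d$ these polynomials are the truncations of a single \emph{Thom series}:
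\begin{equation}\label{series}
\Tp_d^\ell=\sum_{\substack{\alpha_1\ge\dots\ge\alpha_d\\ \alpha_1+\dots+\alpha_d=0}}
A_\alpha\; c_{\ell+1+\alpha_1}\cdots c_{\ell+1+\alpha_d}.
\end{equation}
Here $c_0=1$, $c_i=0$ for $i<0$, and the integers $A_\alpha$ do not depend on $\ell$. The basic problem is to find these integers. Rim\'anyi \cite[Conjecture 5.5]{Rim} conjectured that they are nonnegative.

The case $d=1$ is Porteous' formula, the case $d=2$ is due to Ronga \cite{Ronga}, and for $d=3$ see \cite{LP}. Rim\'anyi \cite{Rim} computed $\Tp_d^0$ for $d\le8$. The main theorem of B\'erczi and Szenes \cite{BS} expresses $\Tp_d^\ell$, for all $d$ and $\ell$, as a $d$-fold iterated residue. Its integrand contains a polynomial $Q_d$, the equivariant Poincar\'e dual of a Borel orbit closure, which they determined for $d\le6$. No general formula for $Q_d$ is known. Kazarian \cite{Kaz} reinterpreted it through his non-associative Hilbert scheme. B\'erczi \cite{B2} replaced it by a sum over the leaves of a blow-up tree, which has to be constructed for each $d$.

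For arbitrary $d$, Pragacz \cite{Pr} found the part of the Schur expansion that is detected by corank-one maps, and Pragacz and Weber \cite{PW} proved that all Schur coefficients are nonnegative. Rim\'anyi's conjecture is stronger than Schur positivity. It is checked in \cite{BS} for $d\le3$, with $d=4$ left as an exercise, and it is still quoted as a conjecture in \cite{BF}.

In this paper we remove $Q_d$ from the residue formula, for every $d$, at the cost of an exponentially small relative error. Write $c(q)=\sum c_iq^i$. We show that the $d$-fold residue agrees, coefficient by coefficient and up to such an error, with the constant term in one variable
\begin{equation}\label{oneterm}
\frac1d\,[z^0]\ \prod_{i=1}^d (iz)^{\ell+1}\,c\Big(\frac1{iz}\Big).
\end{equation}
Precisely, if $m_\alpha$ is the monomial symmetric Laurent polynomial in $d$ variables, then for all $d\ge 2$ and all $\alpha$
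\begin{equation}\label{intro}
A_\alpha=\frac1d\,m_\alpha\Big(1,\frac12,\dots,\frac1d\Big)(1+\delta),
\qquad |\delta|\le d^{10d^2}\exp\Big(-\frac{|\alpha_d|}{128\,d^3}\Big).
\end{equation}
The same holds for the Schur coefficients (Theorem \ref{main}). Only finitely many $\alpha$ have $|\alpha_d|$ below a given bound. Hence \emph{for every $d$, all but finitely many coefficients of the Thom series of $A_d$ are strictly positive}, and Rim\'anyi's conjecture for $A_d$ is equivalent to its case $\ell=\lfloor1280\,d^5\log d\rfloor$.

We know of no earlier result giving the size or the sign of almost all the $A_\alpha$ for arbitrary $d$. We do not compute $Q_d$, and we do not decide the signs of the finitely many remaining coefficients.

Our starting point is the formula of \cite{BS}, together with the observation made there that the Borel orbit projects onto a toric orbit. We cut the orbit closure by hyperplanes lying over the toric boundary. This gives difference equations for the Laurent coefficients of the integrand, whose inhomogeneous terms can be estimated by shifting the contour. That such coefficients should be purely exponential up to a small error is familiar from the work of Pemantle and Wilson \cite{PeW} on transversal multiple poles. Here the poles are not transversal and the numerator is unknown. The estimate is uniform in $\alpha$ thanks to a quantitative form of an olympiad inequality on subadditive sequences \cite{APMO}.

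In \S\ref{s1} we fix notation and state what we use from \cite{BS}. The difference equations come from \S\ref{s2}, and the contours are chosen in \S\ref{s3}. The main theorem is proved in \S\ref{s4}. In \S\ref{s5} we give examples and the application to positivity. We also show there that the stronger conjecture of \cite[\S8.5]{BS}, on the individual Laurent coefficients, fails infinitely often for $d=5$. The notation is collected in \S\ref{s6}.

\section{The residue formula and the Thom series}\label{s1}

\subsection{The setup}
Fix $d\ge2$, and put $D=\binom d2$. We write $e_1,\dots,e_d$ for the standard basis of $\C^d$ and of $\Z^d$. Let $T\subset B\subset\mathrm{GL}_d$ be the diagonal and the upper-triangular subgroups, and let $z_1,\dots,z_d$ be the basic weights of $T$. Set
\[
\II=\{(m,r,l);\ 1\le m\le r,\ m+r\le l\le d\},\qquad w_{(m,r,l)}=z_l-z_m-z_r.
\]
For $\sigma=(m,r,l)\in\II$, let $q_\sigma\in\mathrm{Hom}(\C^d,\Sym^2\C^d)$ send $e_l$ to $e_me_r$ and the other basis vectors to $0$. Its weight is $-w_\sigma$. The span $\NN$ of the $q_\sigma$ is invariant under the action $g\cdot\phi=\Sym^2g\circ\phi\circ g^{-1}$ of $B$. We denote the coordinates on $\NN$ by $u_\sigma$.

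Define $\phi_0\in\NN$ by $\phi_0(e_l)=\sum_{m=1}^{l-1}e_me_{l-m}$. The orbit closure $\OO=\overline{B\cdot\phi_0}$ has dimension $D$ \cite[\S8.1]{BS}. Let $Q_d=\eP[\OO]$ be its $T$-equivariant Poincar\'e dual in $\NN$. With $\Delta=\prod_{m<l}(z_l-z_m)$, put
\begin{equation}\label{F}
F_d=\frac{(-1)^D\Delta\; Q_d}{\prod_{\sigma\in\II}(-w_\sigma)}=\sum_{\beta\in L}f_\beta\, z^\beta,
\qquad L=\Big\{\beta\in\Z^d;\ \sum\beta_i=0\Big\}.
\end{equation}
This rational function has degree $0$. It is expanded, like all rational functions below, in the domain $|z_1|\ll\dots\ll|z_d|$. Written out in coefficients, the main theorem of \cite{BS} is the following.

\begin{thm}[{\cite[\S7.5]{BS}}]\label{bs}
Let $1\le n\le k$ and $\ell=k-n$. Define the $c_i$ by $c(q)=\prod_{j=1}^k(1+\theta_jq)/\prod_{i=1}^n(1+\lambda_iq)$. Then the equivariant Poincar\'e dual of the closure of the $A_d$-locus in the space of $d$-jets $(\C^n,0)\to(\C^k,0)$ is
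\[
\Tp_d^\ell=\sum_{\beta\in L}f_\beta\;c_{\ell+1+\beta_1}\cdots c_{\ell+1+\beta_d}.
\]
\end{thm}

\subsection{The coefficients}
Let $L^+\subset L$ be the set of nonincreasing vectors, and for $\alpha\in L^+$ put
\[ b(\alpha)=-\alpha_d\ge0. \]
The coefficient $A_\alpha$ occurs in $\Tp_d^\ell$ exactly when $b(\alpha)\le\ell+1$. For the same $\alpha$, let $S_\alpha$ be the coefficient of $\det(c_{\ell+1+\alpha_i+j-i})_{i,j\le d}$ in the Schur expansion of $\Tp_d^\ell$.

Let $m_\alpha$ be the sum of the monomials $x^\beta$ over the distinct rearrangements $\beta$ of $\alpha$. Let $s_\alpha$ be the character of the irreducible $\mathrm{GL}_d$-module of highest weight $\alpha$. Theorem \ref{bs} gives
\begin{equation}\label{AS}
A_\alpha=\sum_\beta f_\beta\,[x^\beta]m_\alpha,\qquad S_\alpha=\sum_\beta f_\beta\,[x^\beta]s_\alpha .
\end{equation}
For the second equality, recall that the coefficient of $\det(c_{\mu_i+j-i})$ in $c_{\nu_1}\cdots c_{\nu_d}$ is the Kostka number $[x^\nu]s_\mu$.

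We will need one classical family of coefficients.

\begin{lemma}\label{porteous}
If $k\ge1$ and $\alpha=((d-1)k,-k,\dots,-k)$, then $A_\alpha=(d!)^k/d$.
\end{lemma}
\begin{proof}
Take $n=1$, so that $\ell+1=k$, and $A_\alpha$ is the coefficient of $c_{dk}$ in $\Tp_d^\ell$. The $A_d$-locus is the origin of the jet space. Its dual is therefore $\prod_{j=1}^k\prod_{i=1}^d(\theta_j-i\lambda_1)$.

Substitute $\lambda_1=-1$, $\theta_1=y-1$ and $\theta_2=\dots=\theta_k=0$. Then $c_i=y$ for all $i\ge1$. So $A_\alpha$ is the coefficient of $y$ in $(d!)^{k-1}\prod_{i=1}^d(y+i-1)$, which is $(d!)^{k-1}(d-1)!$.
\end{proof}

\subsection{Equivariant Poincar\'e duals}
Scalar matrices act on $\NN$ with weight one, so every closed $T$-invariant subvariety $Y\subset\NN$ is a cone. Suppose that $Y$ is irreducible. We use two standard facts (\cite[\S2.2]{BS}, \cite[Chapter 8]{MS}).

\smallskip\noindent
(P1) Passing to an initial ideal of $Y$ gives
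\[
\eP[Y]=\sum_{S\subset\II,\ |S|=\dim Y}\mu_S\prod_{\sigma\notin S}(-w_\sigma),\qquad \mu_S\in\Z_{\ge0},
\]
where $\mu_S$ is the multiplicity of the coordinate subspace spanned by the $q_\sigma$, $\sigma\in S$. In particular $\deg Y=\sum\mu_S=\eP[Y](1,\dots,1)$. If $u_\sigma$ vanishes on $Y$, then it lies in the initial ideal, so $\mu_S=0$ whenever $\sigma\in S$.

\smallskip\noindent
(P2) If $u_\sigma$ does not vanish identically on $Y$, then $-w_\sigma\,\eP[Y]$ is a combination, with positive integer coefficients, of the classes $\eP[Y']$ of the irreducible components $Y'$ of $Y\cap\{u_\sigma=0\}$. These components have dimension $\dim Y-1$.

\section{The boundary of the Borel orbit}\label{s2}

We need very little information about $\OO$: a bound on its degree, and the vanishing of certain coordinates on its boundary.

\begin{lemma}\label{degree}
We have $\deg\OO\le(d+1)^{D-1}$.
\end{lemma}
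\begin{proof}
The variety $\mathbb P(\OO)$ has dimension $D-1$. It is the closure of the image of the rational map $g\mapsto\Sym^2g\circ\phi_0\circ\mathrm{adj}(g)$, defined on the projective space of upper-triangular matrices by forms of degree $d+1$. On a general linear subspace of dimension $D-1$ this map is still dominant. The bound now follows from B\'ezout's theorem.
\end{proof}

\begin{defi}
Let $\Omega$ be the set of real sequences $\omega=(\omega_1,\dots,\omega_d)$ such that
\[
\omega_1=0,\qquad\omega_d=1,\qquad\omega_m+\omega_r\le\omega_{m+r}\quad(m+r\le d).
\]
A subset $S\subset\II$ is \emph{adapted} to $\omega\in\Omega$ if $\omega_m+\omega_r=\omega_{m+r}$ for every element of $S$ of the form $(m,r,m+r)$. We call $S$ a \emph{boundary set} if $|S|=D-1$ and $S$ is adapted to some $\omega\in\Omega$.
\end{defi}

The sequences in $\Omega$ are nondecreasing. Thus they take values in $[0,1]$, and $\Omega$ is compact.

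\begin{lemma}\label{face}
Let $1\le j<d$, and let $Y$ be an irreducible component of $\OO\cap\{u_{(1,j,j+1)}=0\}$. There is an $\omega\in\Omega$ such that $u_{(m,r,m+r)}$ vanishes on $Y$ whenever $\omega_m+\omega_r<\omega_{m+r}$.
\end{lemma}
\begin{proof}
The off-diagonal entries of $g\in B$ only lower the indices of basis vectors. Therefore (cf.\ \cite[\S8.1]{BS})
\begin{equation}\label{char}
u_{(m,r,m+r)}(g\cdot\phi_0)=\frac{g_{mm}\,g_{rr}}{g_{m+r,m+r}}\;u_{(m,r,m+r)}(\phi_0),
\end{equation}
and the last factor is $1$ or $2$.

Choose $y\in Y$ at which only those coordinates vanish that vanish on all of $Y$. Since $y$ lies in the closure of the orbit, there is a $g(s)\in B(\C((s)))$ such that $g(s)\cdot\phi_0$ is regular at $s=0$, with value $y$. Put $\nu_i=-\mathrm{ord}_s\,g_{ii}(s)$. By \eqref{char}, each number $\nu_{m+r}-\nu_m-\nu_r$ is nonnegative, and it is positive exactly when $u_{(m,r,m+r)}$ vanishes on $Y$. In particular,
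\[
\nu_d-d\nu_1=\sum_{i=1}^{d-1}(\nu_{i+1}-\nu_i-\nu_1)>0,
\]
because the $j$th term is positive. The sequence $\omega_i=(\nu_i-i\nu_1)/(\nu_d-d\nu_1)$ has the required properties.
\end{proof}

\begin{prop}\label{boundary}
For $2\le i\le d$ there are integers $n_{i,S}\ge0$, indexed by the boundary sets $S$, such that
\begin{equation}\label{rec}
(z_i-iz_1)\,F_d=\sum_S n_{i,S}\,\frac{\Delta}{\prod_{\sigma\in S}w_\sigma},
\qquad \sum_Sn_{i,S}\le(i-1)(d+1)^{D-1}.
\end{equation}
\end{prop}
\begin{proof}
Let $\tau=(1,j,j+1)$ with $1\le j<d$. As $u_\tau(\phi_0)\ne0$, we may apply (P2) to $\OO$ and $u_\tau$, and then (P1) to each component. We get
\[
-w_\tau\,Q_d=\sum_{|S|=D-1}\mu_S\prod_{\sigma\notin S}(-w_\sigma),\qquad\mu_S\in\Z_{\ge0}.
\]
By Lemma \ref{face} and the last sentence of (P1), only boundary sets occur. Evaluation at $(1,\dots,1)$ gives $\sum\mu_S=\deg\OO$. Substituting into \eqref{F}, we find
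\[
(z_{j+1}-z_j-z_1)\,F_d=\sum_S\mu_S\,\frac{\Delta}{\prod_{\sigma\in S}w_\sigma}.
\]
Add these identities for $j=1,\dots,i-1$, and use Lemma \ref{degree}.
\end{proof}

\section{Superadditive sequences}\label{s3}

At the point $z=(1,2,\dots,d)$ all the forms $w_{(m,r,m+r)}$ vanish. A term of \eqref{rec} has fewer of these poles than $F_d$, so its contour can be pushed past this point, in the direction $-\omega$. The purpose of this section is to show that one such move decreases $z^{-\alpha}$ for all nonzero $\alpha\in L^+$ at once.

\subsection{An inequality for averages}
For $\omega\in\Omega$ put
\[ t_i=\frac{\omega_i}{i},\qquad M_r=\frac{t_1+\dots+t_r}{r}. \]
The sequence $t_i$ need not be monotone, but its averages are. Monotonicity is the inequality of \cite{APMO}, and the first step of the proof below is its usual solution. We need an explicit gap as well.

\begin{lemma}\label{averages}
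For $\omega\in\Omega$ we have $0\le t_i\le 2/d$ for all $i$, and
\[ M_d-M_r\ge\frac1{2d^3}\qquad\text{for }1\le r<d. \]
\end{lemma}
\begin{proof}
Superadditivity gives $\lfloor d/i\rfloor\,\omega_i\le\omega_d=1$. Since $i\lfloor d/i\rfloor\ge d/2$, the first claim follows.

Put $\gamma_h=\omega_h-hM_h$ and $\Gamma_h=\gamma_1+\dots+\gamma_h$, so that $\gamma_1=0$. For $2\le h\le d$,
\begin{equation}\label{step}
M_h-M_{h-1}=\frac{\gamma_h}{h(h-1)}.
\end{equation}
From $\sum_{i<h}iM_i=\sum_{j\le h}(h-j)t_j=h^2M_h-\sum_{j\le h}\omega_j$ we obtain
\[
h\gamma_h=\sum_{i=1}^{h-1}(\omega_h-\omega_i-\omega_{h-i})+\Gamma_{h-1}\ \ge\ \Gamma_{h-1}.
\]
By induction $\gamma_h\ge0$, so the $M_h$ are nondecreasing.

The same inequality shows that $\Gamma_h/(h+1)$ is nondecreasing in $h$, and that $\Gamma_d\le(d+1)\gamma_d$. Hence $\Gamma_h\le(h+1)\gamma_d$ for all $h\le d$. In other words, the partial sums of $\gamma_2,\gamma_3,\dots,\gamma_d$ are at most those of $3\gamma_d,\gamma_d,\dots,\gamma_d$. The weights $1/(h(h-1))$ are positive and decreasing, and $M_1=0$. Summation by parts therefore gives
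\[
\frac{1-\gamma_d}{d}=M_d=\sum_{h=2}^d\frac{\gamma_h}{h(h-1)}
\le\gamma_d\Big(1+\sum_{h=2}^d\frac1{h(h-1)}\Big)=\gamma_d\Big(2-\frac1d\Big).
\]
Thus $\gamma_d\ge1/(2d)$. By \eqref{step}, $M_d-M_r\ge M_d-M_{d-1}\ge1/(2d^3)$.
\end{proof}

\subsection{The choice of radii}
Set
\[
\varepsilon=\frac1{32d},\qquad\eta=\frac1{512d^4},\qquad\kappa=4d\eta=\frac1{128d^3},
\qquad\xi=\Big(1,\frac12,\dots,\frac1d\Big).
\]
For $\omega\in\Omega$ and $\beta\in L$ define
\[
\rho_i(\omega)=i-\varepsilon\omega_i-\eta,\qquad
E(\beta)=\max_{\omega\in\Omega}\ \prod_{i=1}^d\rho_i(\omega)^{-\beta_i}.
\]
Clearly $E(\beta+\beta')\le E(\beta)E(\beta')$.

\begin{prop}\label{gain}
For all $\alpha\in L^+$ we have $E(\alpha)\le e^{-\kappa\, b(\alpha)}\,\xi^\alpha$.
\end{prop}
\begin{proof}
Fix $\omega\in\Omega$. Write $\rho_i/i=1-y_i=e^{-v_i}$, where $y_i=\varepsilon t_i+\eta/i$. By Lemma \ref{averages}, $0<y_i\le\frac1{16d^2}+\eta$, and so $y_i^2\le3\eta$. Since $y\le-\log(1-y)\le y+y^2$ on $[0,\frac12]$, we have
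\[ \varepsilon t_i\le v_i\le\varepsilon t_i+4\eta. \]
Let $\bar v_r$ be the average of $v_1,\dots,v_r$. For $r<d$, Lemma \ref{averages} gives
\[ \bar v_d-\bar v_r\ge\frac{\varepsilon}{2d^3}-4\eta=4\eta. \]
Now use $\sum\alpha_i=0$ and $\alpha_r\ge\alpha_{r+1}$, and sum by parts:
\[
\sum_{i=1}^d\alpha_iv_i=\sum_{r=1}^{d-1}r(\alpha_r-\alpha_{r+1})(\bar v_r-\bar v_d)
\le-4\eta\sum_{r=1}^{d-1}r(\alpha_r-\alpha_{r+1})=-4\eta\, d\,b(\alpha).
\]
As $\rho^{-\alpha}=\xi^\alpha\exp(\sum\alpha_iv_i)$, this is the claim.
\end{proof}

\section{Shifting the contour and the main result}\label{s4}

\subsection{The Laurent coefficients}
We first estimate a single term of \eqref{rec}.

\begin{lemma}\label{cauchy}
If $S$ is a boundary set and $\beta\in L$, then
\[
\Big|[z^{\beta+e_1}]\ \frac{\Delta}{\prod_{\sigma\in S}w_\sigma}\Big|\le\Big(\frac{2d}{\eta}\Big)^{D}E(\beta).
\]
\end{lemma}
\begin{proof}
Let $S$ be adapted to $\omega$, and let $\rho=\rho(\omega)$. For $\sigma=(m,r,l)\in S$,
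\[
w_\sigma(\rho)=(l-m-r)-\varepsilon(\omega_l-\omega_m-\omega_r)+\eta .
\]
If $l=m+r$, this equals $\eta$. If $l>m+r$, it is at least $1-\varepsilon+\eta$. In either case $w_\sigma(\rho)\ge\eta$.

Hence the series $1/w_\sigma=\sum_{j\ge0}(z_m+z_r)^j/z_l^{j+1}$, whose coefficients are nonnegative, converges at $\rho$ to a value at most $1/\eta$. The absolute values of the coefficients of $\Delta/\prod_Sw_\sigma$ are bounded by the coefficients of $\prod_{m<l}(z_l+z_m)/\prod_Sw_\sigma$. The value of this last series at $\rho$ is at most $(2d)^D\eta^{1-D}$. So the coefficient in question is at most $(2d)^D\eta^{1-D}\rho_1^{-1}\rho^{-\beta}$ in absolute value. Finally, $\rho_1=1-\eta\ge\eta$.
\end{proof}

Put $K_0=(2d(d+1)/\eta)^D$.

\begin{prop}\label{laurent}
There is a real number $p$, depending only on $d$, such that for all $\beta\in L$
\[ |f_\beta-p\,\xi^\beta|\le129\,d^3K_0\,E(\beta). \]
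\end{prop}
\begin{proof}
Compare the coefficients of $z^{\beta+e_1}$ in \eqref{rec}. By Lemma \ref{cauchy},
\[ |f_{\beta+e_1-e_i}-i\,f_\beta|\le i\,K_0\,E(\beta),\qquad 2\le i\le d. \]
Put $p_\beta=f_\beta/\xi^\beta$. Since $\xi^{\beta+e_1-e_i}=i\,\xi^\beta$, the inequality becomes
\[ |p_{\beta+e_1-e_i}-p_\beta|\le K_0\,E(\beta)/\xi^\beta . \]
The vector $a=e_1-e_d$ lies in $L^+$, and $b(a)=1$. Replace $\beta$ by $\beta+Na$ with $N\ge0$, and use $E(\beta+Na)\le E(\beta)E(a)^N$ together with Proposition \ref{gain}. This gives
\begin{equation}\label{difference}
|p_{\beta+Na+e_1-e_i}-p_{\beta+Na}|\le K_0\,e^{-\kappa N}E(\beta)/\xi^\beta .
\end{equation}
For $i=d$, this shows that $p_{\beta+Na}$ has a limit $p^\infty_\beta$ as $N\to\infty$, and that
\[
|p_\beta-p_\beta^\infty|\le\frac{K_0}{1-e^{-\kappa}}\,\frac{E(\beta)}{\xi^\beta}
\le129\,d^3K_0\,\frac{E(\beta)}{\xi^\beta}.
\]
For arbitrary $i$, letting $N\to\infty$ in \eqref{difference} shows that $p^\infty_{\beta+e_1-e_i}=p^\infty_\beta$. The vectors $e_1-e_i$ generate $L$, so $p_\beta^\infty$ does not depend on $\beta$.
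\end{proof}

\subsection{Summation over the weights}
By \eqref{AS}, the coefficients $A_\alpha$ and $S_\alpha$ are sums over the weights of $m_\alpha$ and $s_\alpha$. The next lemma says that the error at the highest weight controls all the others.

\begin{lemma}\label{weights}
Let $\alpha\in L^+$, and let $\chi$ be $m_\alpha$ or $s_\alpha$. Then
\[ \sum_\beta E(\beta)\,[x^\beta]\chi\le(2d)^DE(\alpha). \]
\end{lemma}
\begin{proof}
The irreducible module of highest weight $\alpha$ is a quotient of the Verma module. So $[x^\beta]m_\alpha\le[x^\beta]s_\alpha$ is at most the number of ways of writing
\[ \beta=\alpha-\sum_{i<j}N_{ij}(e_i-e_j),\qquad N_{ij}\in\Z_{\ge0}. \]
For $i<j$ and any $\omega\in\Omega$ we have $\rho_j-\rho_i\ge\frac12$ and $0<\rho_j\le d$. Hence $\rho_i/\rho_j\le1-\frac1{2d}$, and each such expression gives $E(\beta)\le E(\alpha)(1-\frac1{2d})^{\sum N_{ij}}$. Now sum the $D$ geometric series.
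\end{proof}

\subsection{The main result}
We can now put the estimates together.

\begin{thm}\label{main}
Let $d\ge2$, and let $\alpha_1\ge\dots\ge\alpha_d$ be integers with sum $0$. Let $A_\alpha$ and $S_\alpha$ be the coefficients of $\prod_ic_{\ell+1+\alpha_i}$ and of $\det(c_{\ell+1+\alpha_i+j-i})$ in the monomial and Schur expansions of the Thom polynomial of $A_d$, in any relative dimension $\ell\ge0$ with $\ell+1+\alpha_d\ge0$. Then
\[
A_\alpha=\frac{1+\delta}d\;m_\alpha\Big(1,\frac12,\dots,\frac1d\Big),\qquad
S_\alpha=\frac{1+\delta'}d\;s_\alpha\Big(1,\frac12,\dots,\frac1d\Big),
\]
where
\[
|\delta|,\ |\delta'|\ \le\ d^{10d^2}\exp\Big(-\frac{|\alpha_d|}{128\,d^3}\Big).
\]
\end{thm}
\begin{proof}
Let $(X,\chi)$ be $(A_\alpha,m_\alpha)$ or $(S_\alpha,s_\alpha)$. Combining \eqref{AS}, Proposition \ref{laurent}, Lemma \ref{weights} and Proposition \ref{gain}, we get
\begin{equation}\label{final}
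|X-p\,\chi(\xi)|\le K_1\,e^{-\kappa\, b(\alpha)}\,\xi^\alpha,
\qquad K_1=129\,d^3(2d)^DK_0 .
\end{equation}

To find $p$, take $\alpha=((d-1)k,-k,\dots,-k)$. Then $b(\alpha)=k$, $\xi^\alpha=(d!)^k$, and $m_\alpha(\xi)=(d!)^k\sum_{i=1}^di^{-dk}$. By Lemma \ref{porteous}, the inequality \eqref{final} becomes
\[ \Big|\frac1d-p\sum_{i=1}^di^{-dk}\Big|\le K_1e^{-\kappa k}. \]
Letting $k\to\infty$ gives $p=1/d$.

For arbitrary $\alpha$ we have $\chi(\xi)\ge\xi^\alpha>0$. So \eqref{final} bounds the relative error by $dK_1e^{-\kappa\, b(\alpha)}$. Since $d\ge2$,
\[
dK_1=129\,d^4\big(2048\,d^6(d+1)\big)^D\le d^{12+19D}\le d^{10d^2}.\qedhere
\]
\end{proof}

The expression \eqref{oneterm} equals $\frac1d\sum_{\beta\in L}\xi^\beta\prod_ic_{\ell+1+\beta_i}$. The main terms in Theorem \ref{main} are therefore exactly its monomial and Schur coefficients, as announced in the introduction.

\section{Examples. The positivity conjectures}\label{s5}

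\subsection{The cases $d=2,3$}
For $d=2$ and $N\ge1$, Ronga's formula says that $A_{(N,-N)}=2^{N-1}$. Our main term is $2^{N-1}+2^{-N-1}$.

For $d=3$ we have $Q_3=1$, so
\[
F_3=\frac{z_2-z_1}{z_2-2z_1}\cdot\frac{z_3-z_1}{z_3-2z_1}\cdot\frac{z_3-z_2}{z_3-z_1-z_2}.
\]
Summing the geometric series, one finds
\[
\sum_{N\ge0}f_{(N,0,-N)}x^N=\frac1{1-2x}\Big(1+\frac{x^2}{1-3x}\Big).
\]
For $N\ge1$ we also have $f_{(N,-N,0)}=2^{N-1}$, and the other rearrangements contribute nothing. Hence $A_{(N,0,-N)}=3^{N-1}+2^N$. The main term is $3^{N-1}+\frac132^N+O((3/2)^N)$, so the relative error is asymptotic to $2(2/3)^N$. Thus the error in Theorem \ref{main} is in general no smaller than exponential. We have not tried to optimize the constants.

\subsection{An application: Rim\'anyi's conjecture}

\begin{cor}\label{positive}
Let $d\ge2$.
\begin{enumerate}
\item If $b(\alpha)>1280\,d^5\log d$, then $A_\alpha>0$ and $S_\alpha>0$. In particular, all but finitely many coefficients of the Thom series of $A_d$ are strictly positive.
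\item Among the monomials $c_{\mu_1}\cdots c_{\mu_d}$ with $\mu_i\ge0$ and $\sum\mu_i=d(\ell+1)$, the number of those whose coefficient in $\Tp_d^\ell$ is not positive is bounded independently of $\ell$.
\item The polynomials $\Tp_d^\ell$ have nonnegative coefficients for all $\ell\ge0$ if and only if this holds for $\ell=\lfloor1280\,d^5\log d\rfloor$.
\end{enumerate}
\end{cor}
\begin{proof}
Under the hypothesis of (1), the bound in Theorem \ref{main} is less than $1$, and the main terms are positive. If $b(\alpha)\le b$, then all the $\alpha_i$ lie between $-b$ and $(d-1)b$, so there are finitely many such $\alpha$. This proves (1) and (2). For (3), every $A_\alpha$ not covered by (1) occurs as a coefficient of the one polynomial named there.
\end{proof}

\subsection{The Laurent coefficients for $d=5$}
In \cite[\S8.5]{BS} it is conjectured that all the $f_\beta$ are nonnegative. This would imply Rim\'anyi's conjecture, and it is part of the hypothesis used in \cite{B1}. We show that it fails for infinitely many $\beta$. So Corollary \ref{positive} really depends on the summation over rearrangements in \eqref{AS}. We believe that the case $j=1$ below has been noticed before, although we cannot give a reference, and we claim no priority for it.

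\begin{prop}
For $d=5$ and every $j\ge1$ we have $f_{(1,0,j,-1,-j)}=-1$.
\end{prop}
\begin{proof}
The formula for $Q_5$ in \cite[\S8.4]{BS} can be written as
\[
Q_5=(2z_1+z_2-z_5)\big[(z_4-2z_1-z_2)(z_5-z_2-z_3)+(z_2-2z_1)(z_3-z_1-z_2)\big].
\]
Put
\[
G(x)=\frac{(x-z_1)(x-z_2)(x-z_3)(x-2z_1-z_2)}{(x-2z_1)(x-z_1-z_2)(x-2z_2)(x-z_1-z_3)}.
\]
Then $F_5=U+V$, where
\[
U=F_3\,G(z_4)\,G(z_5)\,\frac{z_5-z_4}{z_5-z_1-z_4},\qquad
V=U\,\frac{(z_2-2z_1)(z_3-z_1-z_2)}{(z_4-2z_1-z_2)(z_5-z_2-z_3)}.
\]
At $z_1=0$ we have $U=\prod_{i=4,5}(z_i-z_2)/(z_i-2z_2)$ and
\[
\frac{\partial\log U}{\partial z_1}=\frac1{z_2}+\frac1{z_3}+\frac1{z_3-z_2}+\frac1{z_5-z_4}
+\sum_{i=4,5}\Big(\frac1{z_i}-\frac1{z_i-z_2}+\frac1{z_i-z_3}\Big).
\]
Consequently
\[
[z_1^1z_2^0]\,U=\frac2{z_3}+\frac1{z_4}+\frac1{z_5}+\frac1{z_4-z_3}+\frac1{z_5-z_3}+\frac1{z_5-z_4}.
\]
No term here involves all of $z_3,z_4,z_5$.

The function $V$ is a power series in $z_1,z_2$, with linear part $(z_2-z_1)z_3/(z_4(z_5-z_3))$. So $[z_1^1z_2^0]\,V=-\sum_{j\ge1}z_3^jz_4^{-1}z_5^{-j}$, and the claim follows.
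\end{proof}

\section{List of notations}\label{s6}
\begin{itemize}
\item $\Tp_d^\ell$, $A_\alpha$, $S_\alpha$: the Thom polynomial and its monomial and Schur coefficients [\eqref{series}, \eqref{AS}].
\item $\II$, $w_\sigma$, $u_\sigma$, $\NN$: index set, linear forms, coordinates and the ambient $B$-module [\S1.1].
\item $\OO$, $D$, $Q_d$: the Borel orbit closure, its dimension and its equivariant Poincar\'e dual [\S1.1].
\item $\Delta$, $F_d$, $f_\beta$: the Vandermonde product, the integrand and its Laurent coefficients [\eqref{F}].
\item $L$, $L^+$, $b(\alpha)$: integer vectors of sum zero, the nonincreasing ones, and $-\alpha_d$ [\S1.1, \S1.2].
\item $\Omega$, boundary sets: normalized superadditive sequences and the subsets of $\II$ adapted to them [\S\ref{s2}].
\item $\varepsilon$, $\eta$, $\kappa$, $\xi$, $\rho$, $E$: the constants, radii and majorant of \S3.2.
\end{itemize}

\begin{thebibliography}{99}
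\bibitem{APMO} Asian Pacific Mathematics Olympiad 1999, Problem 2.
\bibitem{B1} G. B\'erczi, \emph{Thom polynomials of Morin singularities and the Green--Griffiths--Lang conjecture}, arXiv:1011.4710.
\bibitem{B2} G. B\'erczi, \emph{Non-reductive geometric invariant theory and Thom polynomials}, arXiv:2012.06425.
\bibitem{BF} G. B\'erczi, L. M. Feh\'er, \emph{Positivity in classical enumerative geometry: a case study in synchronized AI-assisted mathematics}, arXiv:2605.25271.
\bibitem{BS} G. B\'erczi, A. Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. 175 (2012), 567--629. Section numbers refer to arXiv:math/0608285.
\bibitem{FR1} L. M. Feh\'er, R. Rim\'anyi, \emph{On the structure of Thom polynomials of singularities}, Bull. London Math. Soc. 39 (2007), 541--549.
\bibitem{FR2} L. M. Feh\'er, R. Rim\'anyi, \emph{Thom series of contact singularities}, Ann. of Math. 176 (2012), 1381--1426.
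\bibitem{Kaz} M. Kazarian, \emph{Non-associative Hilbert scheme and Thom polynomials}, unpublished manuscript.
\bibitem{LP} A. Lascoux, P. Pragacz, \emph{Thom polynomials and Schur functions: the singularities $A_3(-)$}, arXiv:0810.2445.
\bibitem{MS} E. Miller, B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Math. 227, Springer, 2005.
\bibitem{PeW} R. Pemantle, M. C. Wilson, \emph{Asymptotics of multivariate sequences II: multiple points of the singular variety}, Combin. Probab. Comput. 13 (2004), 735--761.
\bibitem{Pr} P. Pragacz, \emph{Thom polynomials and Schur functions: towards the singularities $A_i(-)$}, arXiv:0810.2441.
\bibitem{PW} P. Pragacz, A. Weber, \emph{Positivity of Schur function expansions of Thom polynomials}, Fund. Math. 195 (2007), 85--95.
\bibitem{Rim} R. Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001), 499--521.
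\bibitem{primer} R. Rim\'anyi, \emph{Thom polynomials. A primer}, arXiv:2407.13883.
\bibitem{Ronga} F. Ronga, \emph{Le calcul des classes duales aux singularit\'es de Boardman d'ordre deux}, Comment. Math. Helv. 47 (1972), 15--35.
\end{thebibliography}
\end{document}
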